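\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\ }

\begin{document}

\title[Rhombus tilings which contain a fixed rhombus]
{A short proof of the Fulmek--Krattenthaler formulas for rhombus tilings
which contain a fixed rhombus on the symmetry axis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fulmek and Krattenthaler found six formulas for the number of rhombus tilings
of a hexagon with side lengths $N,M,N,N,M,N$ which contain a given rhombus near
the center. We derive all six from one partial fraction expansion. For fixed
$N$, the proportion of such tilings is a rational function of $N+M$, and it
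takes the value~$1$ at the points which give rise to the sums in the formulas.
Bernoulli numbers, Hankel determinants and hypergeometric transformations are
not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ and $M$ be positive integers. Draw the equiangular hexagon with side
lengths $N,M,N,N,M,N$ so that its sides of length $M$ are vertical, and call the
union of two adjacent unit triangles a \emph{rhombus}. By a theorem of MacMahon
\cite{MacM}, the hexagon has
\begin{equation}\label{eq:MacM}
\prod_{i=1}^N\prod_{j=1}^M\prod_{k=1}^N\frac{i+j+k-1}{i+j+k-2}
\end{equation}
rhombus tilings. Its vertical symmetry axis consists of $L=N+M$ unit edges, each
of which is the short diagonal of a rhombus. We say that such a rhombus has
\emph{position} $t$ if its center lies $t/2$ units above the center of the
hexagon. The positions form the set
\[
\La_L=\{-L+1,\,-L+3,\,\dots,\,L-1\}.
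\]
(We put $\La_0=\emptyset$.) Let $P(N,M;t)$ be the proportion of tilings which
contain the rhombus in position $t$. The number of these tilings is
$P(N,M;t)$ times \eqref{eq:MacM}.

The case $t=0$ was settled by Ciucu and Krattenthaler \cite{CiKr} and by Helfgott
and Gessel \cite{HeGe}. Fulmek and Krattenthaler treated the horizontal axis in
\cite{FuKr1} and the positions $t=1,2,3$ in \cite{FuKr2}. The proof in
\cite{FuKr2} identifies the factors of three determinants of power sums and
finds the remaining polynomials by interpolation. The interpolated values
involve Hankel determinants of Bernoulli numbers, which are evaluated with
continuous Hahn polynomials. For $t=3$, a theorem of Leclerc and a difficult
identity for harmonic sums are needed as well. Fischer \cite{Fisc} extended the
cases $t=0,1$ to hexagons with three arbitrary side lengths. She and Johansson
\cite{Joha} also gave triple sums for an arbitrary rhombus. From Fischer's triple
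sum, Sch\"onfelder \cite{Scho} has recently proved Krattenthaler's conjecture
\cite{Krat} on nearly regular hexagons, using computer algebra.

The aim of this paper is a short proof of Theorems~1--6 of \cite{FuKr2}, every
step of which can be checked by hand. To state these theorems, write
$(a)_h=a(a+1)\cdots(a+h-1)$ and $\nu=n+m$, and define three sums,
\begin{align*}
\Sigma_1&=\frac1{\nu^2-1}\sum_{h=0}^{n-1}
 \frac{(2)_h\,(1-n)_h\,(\frac32+n)_h\,(1-\nu)_h\,(1+\nu)_h}
      {(1)_h\,(2+n)_h\,(\frac32-n)_h\,(2+\nu)_h\,(2-\nu)_h},\\
\Sigma_2&=\frac1{(\nu-2)(\nu+1)}\sum_{h=0}^{n-2}
 \frac{(3)_h\,(\frac52)_h\,(2-n)_h\,(\frac32+n)_h\,(2-\nu)_h\,(1+\nu)_h}
      {(1)_h\,(\frac32)_h\,(2+n)_h\,(\frac52-n)_h\,(2+\nu)_h\,(3-\nu)_h},\\
\Sigma_3&=\frac{(m-1)(2n+m+1)}{\nu^2-4}\sum_{h=0}^{n-1}
 \frac{(4)_h\,(1-n)_h\,(\frac52+n)_h\,(2-\nu)_h\,(2+\nu)_h}
      {(1)_h\,(4+n)_h\,(\frac52-n)_h\,(3+\nu)_h\,(3-\nu)_h},
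\end{align*}
five prefactors,
\begin{gather*}
C_1=\frac{nm\binom{2n}{n}\binom{2n-1}{n}\binom{2m}{m}}{\binom{4n+2m-1}{2n+m}},
\qquad
C_2=\frac{(n+1)m\binom{2n}{n}\binom{2n+1}{n}\binom{2m-1}{m}}
         {\binom{4n+2m}{2n+m}},\\
C_3=\frac{(2m-1)\binom{2m-2}{m-1}\binom{2n-4}{n-2}\binom{2n+2}{n+1}}
         {\nu(\nu-1)\binom{4n+2m-3}{2n+m-2}},\\
C_4=\frac{\binom{n+m-1}{m}\binom{2n+2}{n-1}\binom{2n+m-1}{n}\binom{2n+m}{2n+1}}
         {2(2n-3)(2n-1)(2n+2)(\nu^2-1)\binom{4n-1}{2n}\binom{4n+2m-1}{2m}},\\
C_5=\frac{\binom{2m-1}{m}\binom{n+m-1}{m-1}\binom{2n+2}{n-1}\binom{2n+m}{n+1}}
         {(m+1)(m+2)(2n-3)(\nu^2-1)\binom{2n+m}{m+2}\binom{4n+2m}{2n+m}},
\end{gather*}
and two polynomials, which appear in \cite{FuKr2} expanded in $m$ and $n$,
\begin{align*}
X&=-(2n^2+6n+3)\nu^4+(8n^3+14n^2+11n+4)\nu^2\\
 &\qquad-(n+1)(16n^4-4n^2+1),\\
Y&=-(2n^2+3n-1)\nu^4-(8n^3+10n^2+2n+2)\nu^2\\
 &\qquad+(n+1)\big(1+4n(n+1)(2n+1)^2\big).
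\end{align*}

\begin{thm}[Fulmek and Krattenthaler]\label{thm:FK}
For positive integers $n$ and $m$, and in \eqref{eq:FK2} also for $n=0$, we have
{\small
\begin{align}
P(2n,2m;1)&=C_1\Big(-\frac1{\nu^2}+\frac{4n+2}{(n+1)(2n-1)}\,\Sigma_1\Big),
\label{eq:FK1}\\
P(2n+1,2m-1;1)&=C_2\Big(\frac1{\nu^2}+\frac{4n}{(n+1)(2n-1)}\,\Sigma_1\Big),
\label{eq:FK2}\\
P(2n,2m-1;2)&=C_3\Big(\frac{n(n+1)(2n-3)(2n-1)(\nu^2-\nu+2n+1)}
 {(n-1)(2n+1)\,\nu(\nu-1)}+6\Sigma_2\Big),\label{eq:FK3}\\
P(2n-1,2m;2)&=C_3\Big(\frac{n(n+1)(2n-3)(2n-1)(\nu^2-\nu-2n+2)}
 {(n-1)(2n+1)\,\nu(\nu-1)}+6\Sigma_2\Big),\label{eq:FK4}\\
P(2n,2m;3)&=C_4\Big(\frac{2(n+2)(n+3)(2n-1)(2n-3)X}{\nu^2(\nu^2-1)}\notag\\*
 &\hskip4cm-24(2n+1)(2n+3)\Sigma_3\Big),\label{eq:FK5}\\
P(2n+1,2m-1;3)&=C_5\Big(\frac{(n+2)(n+3)(2n-1)(2n-3)Y}{\nu^2(\nu^2-1)}
 -24n(2n+3)\Sigma_3\Big).\label{eq:FK6}
\end{align}}
\end{thm}

As in \cite{FuKr2}, singular expressions stand for their limits. Thus each
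$\Sigma_i$ is regarded, for fixed $n$, as a rational function of $m$, which is
zero if the sum is empty. For $n=1$, the quotient $\binom{2n-4}{n-2}/(n-1)$ is
read as $\binom{2n-2}{n-1}/(4n-6)=-\frac12$.

We obtain the six formulas from a single one. Let $R$ be the element of
$\{N-1,N\}$ with $R\not\equiv t\pmod2$, and put
\[
\si=(-1)^NN,\qquad \al_r=4^{-r}\binom{2r}{r},\qquad
w_j=\al_{(R+j)/2}\,\al_{(R-j)/2}\quad(j\in\La_{R+1}),
\]
with $w_j=0$ for $j>R$. Further, let
\[
\Phi(L)=\frac{\prod_{j\in\La_{R+1}}(L-j)}{\prod_{j\in\La_R}(L-j)},
\qquad
S(L)=\sum_{j\in\La_{R+1},\ j>0}\frac{2j\,w_j}{L^2-j^2}.
\]

\begin{thm}\label{thm:main}
Let $L=N+M$ and $t\in\La_L$ with $0\le t\le3$. Then
\[
P(N,M;t)=\Phi(L)\big(S(L)+\rho_t(L)\big),
\]
where
\begin{gather*}
\rho_0=0,\qquad \rho_1=-\frac{\si w_0}{L^2},\qquad
\rho_2=\frac{4\si(\si^2-1)\,w_1}{(L^2-1)^2},\\
\rho_3=\rho_1+\frac{8\si^2(\si+1)\big(L^2-2\si(\si-1)\big)\,w_0}{L^2(L^2-4)^2}.
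\end{gather*}
\end{thm}

For example, $N=3$ and $M=1$ give $\Phi=\frac{16}5$, $S=\frac18$,
$\rho_1=\frac3{64}$ and $\rho_3=\frac{11}{64}$. So $11$ of the $20$ tilings
contain the rhombus in position~$1$, and $19$ contain the one in position~$3$.

Section~\ref{sec:outline} outlines the proofs. Section~\ref{sec:op} expresses
$P(N,M;t)$ by discrete Chebyshev polynomials; this material is known
\cite{CoLP,HeGe,Joha}. The proof of Theorem~\ref{thm:main} is carried out in
Section~\ref{sec:pf}. The plan of treating the size of the hexagon as an
indeterminate and interpolating comes from \cite{FuKr2}. The degeneration of
such problems on a small number of points is also the basis of Zavrotsky's
determinant evaluation, which is reproduced in \cite{HeGe}. Our contribution is
to interpolate the \emph{proportion} of tilings instead of their number: the
values which required Hankel determinants then become equal to~$1$, apart from
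at most two residues for each $t\le3$. In Section~\ref{sec:aux} we translate
Theorem~\ref{thm:main} into the notation of Theorem~\ref{thm:FK}, and
Section~\ref{sec:open} contains some comments.

\section{Outline of proofs}\label{sec:outline}

\noindent{\sc Proof of Theorem~\ref{thm:main}.}
Fix $N$ and $t$. By Proposition~\ref{prop:K}, we have $P(N,M;t)=K_t(N+M)$ for a
certain rational function $K_t$. By Lemma~\ref{lem:pf},
$K_t=\Phi\cdot(S+\rho_t)$ for $t\le3$. None of these functions has a pole at
$L=N+M$, since $L>N$ and $L>t$.\qed

\medskip
The idea behind Lemma~\ref{lem:pf} is the following. If $M=0$, the hexagon
degenerates to a large rhombus, and its only tiling contains every rhombus on
the axis. This value $1$ persists for negative $M$, as long as $t\in\La_L$. Now
$\Phi$ vanishes at exactly these values of $L$, apart from finitely many in
$\La_t$ and their negatives, and its poles absorb the poles of $K_t$ of the other
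parity. Hence $K_t/\Phi$ inherits nearly all its principal parts from $1/\Phi$.
They add up to $S$, and $\rho_t$ accounts for the $t$ points of $\La_t$.

\medskip
\noindent{\sc Proof of Theorem~\ref{thm:FK}.}
Lemma~\ref{lem:sums} shows that each of $\Sigma_1,\Sigma_2,\Sigma_3$ is a
rewriting of $S$. Lemma~\ref{lem:C} shows that each of $C_1,\dots,C_5$ is a simple
multiple of $\Phi$. Inserting both in Theorem~\ref{thm:main} gives
\eqref{eq:FK1}--\eqref{eq:FK6}. The substitution is written out at the end of
Section~\ref{sec:aux}.\qed

\section{From rhombus tilings to orthogonal polynomials}\label{sec:op}

Define polynomials $q_k=q_k(t,L)$ by $q_{-1}=0$, $q_0=1$ and
\begin{equation}\label{eq:rec}
(k+1)\,q_{k+1}=(2k+1)\,t\,q_k-k(L^2-k^2)\,q_{k-1},\qquad k\ge0,
\end{equation}
and put $h_k(L)=\prod_{i=-k}^k(L-i)$. The polynomial $q_k$ has degree $k$ in $t$.
Under the substitution $t=2x-L+1$ it becomes the $k$-th discrete Chebyshev
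polynomial on the points $x=0,1,\dots,L-1$. We use one classical fact about these
polynomials (see \cite[Sec.~10.23]{Erde} and \cite[Sec.~2.8]{Szeg}).

\begin{thm}[Chebyshev]\label{thm:Cheb}
For a positive integer $L$ and $0\le k,l\le L-1$,
\begin{equation}\label{eq:orth}
\sum_{t\in\La_L}q_k(t,L)\,q_l(t,L)=\delta_{kl}\,\frac{h_k(L)}{2k+1}.
\end{equation}
\end{thm}

The next statement is the one-point function of Johansson's Hahn ensemble
\cite{Joha} on the symmetry axis. For completeness we give the proof, which
follows \cite{CoLP,HeGe}.

\begin{prop}\label{prop:K}
For $t\in\La_{N+M}$ we have $P(N,M;t)=K_t(N+M)$, where
\begin{equation}\label{eq:K}
K_t(L)=\sum_{k=0}^{N-1}\frac{(2k+1)\,q_k(t,L)^2}{h_k(L)}.
\end{equation}
\end{prop}

\begin{proof}
For $0\le k\le N$, consider the vertical lattice line $k$ steps to the right of
the left side, and number its unit edges $0,1,\dots,M+k-1$ from the bottom. In a
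tiling, this line bisects exactly $k$ rhombi, at edges $x_1<\dots<x_k$, say. The
corresponding edges $y_1<\dots<y_{k-1}$ on the preceding line satisfy
$x_i\le y_i<x_{i+1}$, and tilings of the left half of the hexagon correspond
bijectively to such interlacing arrays. The number of arrays ending in
$x_1,\dots,x_k$ is $\det_{1\le i,j\le k}\binom{x_i}{j-1}$. Indeed, summing
$\det\binom{y_i}{j-1}$ over the $y_i$ gives
$\det_{1\le i,j\le k-1}\big(\binom{x_{i+1}}{j}-\binom{x_i}{j}\big)$, which is that
determinant after each row has been subtracted from the next. The right half is
counted in the same way. So the number of tilings in which the rhombi on the axis
occupy a given $N$-element set $T\subset\La_L$ is proportional to the square of
the Vandermonde determinant of $T$.

Let $A$ be the $N\times L$ matrix with entries
$\sqrt{(2k+1)/h_k(L)}\;q_k(s,L)$, where $0\le k<N$ and $s\in\La_L$. Its minor
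$\det A_T$ with column set $T$ is a fixed multiple of that Vandermonde
determinant. By \eqref{eq:orth} we have $AA^{\top}=I$, so
$\sum_T(\det A_T)^2=1$ by the Cauchy--Binet formula. Hence $(\det A_T)^2$ is the
proportion of tilings belonging to $T$. If $v$ is column $t$ of $A$, the same
formula gives
\[
1-P(N,M;t)=\sum_{T\not\ni t}(\det A_T)^2=\det(I-vv^{\top})=1-v^{\top}v,
\]
and $v^{\top}v=K_t(L)$.
\end{proof}

\section{The partial fraction expansion}\label{sec:pf}

In this section $L$ is an indeterminate. From
$\al_{r+1}/\al_r=(2r+1)/(2r+2)$ we get, for $j\ge0$ with $j\equiv R\pmod 2$,
\begin{equation}\label{eq:w}
(R+j+2)(R-j-1)\,w_{j+2}=(R+j+1)(R-j)\,w_j.
\end{equation}

\begin{lem}\label{lem:pf}
Let $N\ge1$ and $t\ge0$ be integers, and put $F_t=K_t/\Phi-S$. Then
\begin{equation}\label{eq:shape}
F_t(L)=\frac{p_t(L^2)}{\prod_{j\in\La_t}(L-j)^2},
\end{equation}
where $p_t$ is a polynomial of degree less than $t$ $($so $p_0=0)$. For $t\le3$
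we have $F_t=\rho_t$.
\end{lem}

\begin{proof}
Steps~1--3 establish \eqref{eq:shape}, and Steps~4 and~5 determine $p_t$ for
$t\le 3$.

\step{Step 1. Behaviour at infinity}
By \eqref{eq:rec}, $q_k$ is even in $L$, has the parity of $k$ in $t$, and has
total degree at most $k$ in $t$ and $L$. So $q_k^2$ is a polynomial in $L^2$ of
degree at most $k$, whose coefficient of $L^{2k}$ does not depend on $t$. As $h_k$
is odd of degree $2k+1$, the function $K_t$ is odd, $K_t=O(L^{-1})$, and
$K_t-K_{t-2}=O(L^{-3})$. Moreover, $\Phi$ is odd, $\Phi\sim L$, and $\Phi$ and $S$
depend on $t$ only through its parity. Therefore $F_t$ is even, and
\begin{equation}\label{eq:inf}
F_t=O(L^{-2}),\qquad F_t-F_{t-2}=O(L^{-4})\quad\text{for }t\ge2.
\end{equation}

\step{Step 2. If $1\le j\le N$ and $t\in\La_j$, then $K_t$ is regular at $j$ and
$K_t(j)=1$}
For fixed $k=l$, both sides of \eqref{eq:orth} are polynomials in $L$, because
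the left side is the sum over $x=0,\dots,L-1$ of a polynomial in $x$ and $L$.
They agree for $L>k$, and hence for every positive integer $L$. If $k\ge j$, then
$h_k(j)=0$, and it follows that $q_k(t,j)=0$. So $q_k(t,L)^2$ has at least a double
zero at $L=j$, where $h_k$ has a simple zero. Thus the terms of \eqref{eq:K} with
$k\ge j$ vanish at $L=j$. The terms with $k<j$ add up to the squared length of a
column of the matrix $A$ from Section~\ref{sec:op}, taken with $N=L=j$. That
matrix is square and orthogonal, so they add up to $1$.

\step{Step 3. The poles of $F_t$}
The poles of $1/\Phi$ are simple and form the set $\La_{R+1}$. At $j=R-2r$ the
residue is
\[
\frac{\prod_{i=0}^{R-1}(2i+1-2r)}{\prod_{0\le i\le R,\ i\ne r}(2i-2r)}
=\frac{(2r-1)!!\,(2R-2r-1)!!}{(2r)!!\,(2R-2r)!!}=\al_r\al_{R-r}=w_j.
\]
The poles of $K_t$ are simple and lie at integers $j$ with $|j|\le N-1\le R$.
Those with $j\not\equiv R\pmod2$ belong to $\La_R$ and are cancelled by zeros of
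$1/\Phi$. Hence all poles of $K_t/\Phi$ lie in $\La_{R+1}$. If $j\in\La_{R+1}$ and
$j>t$, then Step~2 shows that $K_t/\Phi$ has a simple pole at $j$ with residue
$w_j$. So does $S$, and therefore $F_t$ is regular at $j$ and, being even, at $-j$.
The only poles left are in $\La_t$, and their order is at most $2$. With
\eqref{eq:inf} this proves \eqref{eq:shape}. Since $S$ has only simple poles, we
also obtain
\begin{equation}\label{eq:double}
\lim_{L\to j}(L-j)^2F_t(L)=w_j\Res_{L=j}K_t(L),\qquad j\in\La_t,\ j\ge0.
\end{equation}
(For $j>R$ both sides are zero.)

\step{Step 4. The residues}
We have
\[
q_k(j+1,j)=(j+1)_k,\qquad q_k(3,0)=k!\,(k^2+k+1),
\]
since for these expressions the recurrence \eqref{eq:rec} reduces to
\begin{align*}
(k+1)(j+k+1)&=(2k+1)(j+1)-k(j-k),\\
(k+1)^2(k^2+3k+3)&=3(2k+1)(k^2+k+1)+k^2(k^2-k+1).
\end{align*}
For $0\le j\le k$, the residue of $1/h_k$ at $j$ is
$(-1)^{k-j}/\big((k+j)!\,(k-j)!\big)$. Put
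\[
A_j=\sum_{k=0}^{N-1}(-1)^k(2k+1)\,(k-j+1)_{2j}
=-\si\prod_{i=1}^j(\si^2-i^2).
\]
The sum telescopes because
$(2k+1)(k-j+1)_{2j}=(k-j)_{2j+1}+(k-j+1)_{2j+1}$. Using
$(k^2+k+1)^2=1+4(k)_2+(k-1)_4$, we now read off from \eqref{eq:K} that
\begin{equation}\label{eq:res}
\Res_{L=j}K_{j+1}(L)=\frac{(-1)^jA_j}{j!^2},\qquad
\Res_{L=0}K_3(L)=A_0+4A_1+A_2.
\end{equation}

\step{Step 5. The cases $t\le3$}
We combine \eqref{eq:shape} and \eqref{eq:inf}--\eqref{eq:res}. First, $F_0=0$.
Next, $F_1=w_0A_0/L^2=\rho_1$. The function $F_2=F_2-F_0$ is $O(L^{-4})$, so it is
a constant divided by $(L^2-1)^2$. The constant is $-4w_1A_1$, and hence
$F_2=\rho_2$. Finally,
\[
F_3-F_1=\frac{\beta L^2+\gamma}{L^2(L^2-4)^2}
\]
for some constants $\beta$ and $\gamma$. Here $R$ is even, so
$R(R+1)=\si(\si+1)$, and \eqref{eq:w} gives
$w_2=w_0\,\si(\si+1)/\big((\si+2)(\si-1)\big)$. The points $L=0$ and $L=2$ yield
\begin{align*}
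\gamma&=16w_0(4A_1+A_2)=-16w_0\,\si^3(\si^2-1),\\
4\beta+\gamma&=16w_2A_2=-16w_0\,\si^2(\si+1)^2(\si-2).
\end{align*}
Thus $\beta=8w_0\,\si^2(\si+1)$, and $F_3=\rho_3$.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

It remains to change notation. In \eqref{eq:FK1}--\eqref{eq:FK6} we have
\[
R=2n,\quad L=2\nu\quad\text{if }t=1,3,\qquad\qquad
R=2n-1,\quad L=2\nu-1\quad\text{if }t=2,
\]
so that always $L=R+2m$. By the definition of $w_j$ and by \eqref{eq:w},
\begin{align*}
w_0&=\al_n^2,& w_2&=\frac{n(2n+1)\,\al_n^2}{(n+1)(2n-1)}&&(R=2n),\\
w_1&=\frac{2n\,\al_n^2}{2n-1},&
w_3&=\frac{2n(n-1)(2n+1)\,\al_n^2}{(n+1)(2n-1)(2n-3)}&&(R=2n-1).
\end{align*}
We abbreviate
$\kappa=\al_n^2/\big((n+1)(n+2)(n+3)(2n-1)(2n-3)\big)$.

\begin{lem}\label{lem:sums}
For $t=1,2,3$, respectively, we have
\begin{align}
S&=w_2\Sigma_1,\label{eq:S1}\\
(L^2-1)\,S&=12w_3\Sigma_2+4n^2\al_n^2,\label{eq:S2}\\
(\nu^2-1)\,S&=-6n(2n+1)(2n+3)\,\kappa\,\Sigma_3
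 -\frac{n(n+2)(2n+1)}{2(n+1)}\,\al_n^2.\label{eq:S3}
\end{align}
\end{lem}

\begin{proof}
We use $(a)_h/(a+1)_h=a/(a+h)$ for the factors which contain $\nu$.

Let $t=1$ and $e=h+1$. By \eqref{eq:w}, the four shifted factorials in $\Sigma_1$
which contain $n$ combine to $w_{2e}/w_2$. Hence
\[
w_2\Sigma_1=\sum_{e=1}^n\frac{e\,w_{2e}}{\nu^2-e^2}=S.
\]

Let $t=2$ and $j=2h+3$. The shifted factorials in $\Sigma_2$ which contain $n$
combine to $w_j/w_3$, those without $n$ and $\nu$ to $j(j^2-1)/24$, and
$(\nu-2-h)(\nu+1+h)=(L^2-j^2)/4$. Summing over $j=1,3,\dots,R$, we get
\[
12w_3\Sigma_2=\sum_j\frac{2j(j^2-1)\,w_j}{L^2-j^2}=(L^2-1)S-\sum_j2j\,w_j.
\]
By \eqref{eq:w}, $2jw_j=T_j-T_{j+2}$ with $T_j=(R+j)(R-j+1)w_j$. So the last sum
equals $T_1=4n^2\al_n^2$.

Let $t=3$ and $c=(n+1)^2$. Define $v_0,\dots,v_{n+2}$ by $v_0=\al_n^2/c$ and
\begin{equation}\label{eq:v}
(n+2+e)(2n-1-2e)\,v_{e+1}=(2n+1+2e)(n+1-e)\,v_e.
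\end{equation}
Then $v_2=n(2n+1)(2n+3)\kappa$ and $v_{n+2}=0$, and comparison with \eqref{eq:w}
shows that $(c-e^2)v_e=w_{2e}$ for $0\le e\le n+1$. With $e=h+2$, the shifted
factorials in $\Sigma_3$ which contain $n$ combine to $v_e/v_2$. Also
$(4)_h/(1)_h=e(e^2-1)/6$ and $(m-1)(2n+m+1)=\nu^2-c$. Since
\[
(e^2-1)(\nu^2-c)=(c-1)(\nu^2-e^2)-(c-e^2)(\nu^2-1),
\]
we obtain
\[
6v_2\Sigma_3=\sum_{e=1}^{n+1}\frac{e(e^2-1)(\nu^2-c)\,v_e}{\nu^2-e^2}
=n(n+2)\sum_{e=0}^{n+1}e\,v_e-(\nu^2-1)S.
\]
By \eqref{eq:v}, $2ev_e=U_{e+1}-U_e$ with $U_e=(n+1+e)(2n+1-2e)v_e$. So the last
sum equals $-U_0/2=-(2n+1)\al_n^2/(2n+2)$.
\end{proof}

\begin{lem}\label{lem:C}
With $R$ and $L$ as above, we have $\Phi=2m\,\al_m/\al_{R+m}$ and
\begin{gather*}
C_1=\frac{n\,\al_n^2}{2}\,\Phi,\qquad
C_2=\frac{(2n+1)\,\al_n^2}{4}\,\Phi,\qquad
C_3=\frac{2w_3}{L^2-1}\,\Phi,\\
C_4=\frac{n\,\kappa}{4(\nu^2-1)}\,\Phi,\qquad
C_5=\frac{(2n+1)\,\kappa}{4(\nu^2-1)}\,\Phi.
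\end{gather*}
\end{lem}

\begin{proof}
The numerator of $\Phi$ is $2m(2m+2)\cdots(2m+2R)$, and its denominator is
$(2m+1)(2m+3)\cdots(2m+2R-1)$. This gives the first claim. For the others,
substitute $\binom{2r}{r}=2\binom{2r-1}{r}=4^r\al_r$. In $C_2$ and $C_3$, first use
\[
(n+1)\tbinom{2n+1}{n}=(2n+1)\tbinom{2n}{n},\qquad
(2m-1)\tbinom{2m-2}{m-1}=\tfrac m2\tbinom{2m}{m},\qquad
\tbinom{2n-4}{n-2}\tbinom{2n+2}{n+1}=4^Rw_3.
\]
In $C_4$ and $C_5$, first cancel factorials as follows:
\begin{gather*}
\frac{\binom{n+m-1}{m}\binom{2n+m-1}{n}\binom{2n+m}{2n+1}}
     {\binom{4n-1}{2n}\binom{4n+2m-1}{2m}}
=\frac{m\binom{2m}{m}\binom{2n-1}{n}}{(2n+1)\binom{4n+2m-1}{2n+m}},\\
\frac{\binom{n+m-1}{m-1}\binom{2n+m}{n+1}}{(m+1)(m+2)\binom{2n+m}{m+2}}
=\frac{m\binom{2n}{n}}{2n(2n-1)(n+1)},\qquad
\binom{2n+2}{n-1}=\frac{2n(2n+1)\binom{2n}{n}}{(n+2)(n+3)}.\qedhere
\end{gather*}
\end{proof}

We can now carry out the substitution announced in Section~\ref{sec:outline}.

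\step{The case $t=1$}
Theorem~\ref{thm:main} and \eqref{eq:S1} give
\[
P(N,M;1)=\al_n^2\,\Phi\cdot\Big(-\frac{\si}{4\nu^2}
 +\frac{n(2n+1)}{(n+1)(2n-1)}\,\Sigma_1\Big).
\]
By Lemma~\ref{lem:C}, this is \eqref{eq:FK1} for $\si=2n$ and \eqref{eq:FK2} for
$\si=-2n-1$.

\step{The case $t=2$}
Here $\si=2n$ or $\si=1-2n$, so $\si(\si-1)w_1=4n^2\al_n^2$. As
$L^2-1=4\nu(\nu-1)$, Theorem~\ref{thm:main} and \eqref{eq:S2} give
\[
P(N,M;2)=\frac{2\Phi}{L^2-1}
\Big(2n^2\al_n^2\,\frac{\nu^2-\nu+\si+1}{\nu(\nu-1)}+6w_3\Sigma_2\Big).
\]
Factoring out $w_3$ and using Lemma~\ref{lem:C}, we obtain \eqref{eq:FK3} and
\eqref{eq:FK4}. For $n=1$, the factor $n-1$ of $w_3$ cancels the denominator
$n-1$, in accordance with the convention stated after Theorem~\ref{thm:FK}.

\step{The case $t=3$}
Here $\si=2n$ or $\si=-2n-1$, so $\si(\si+1)=2n(2n+1)$. Theorem~\ref{thm:main} and
\eqref{eq:S3} give
\[
P(N,M;3)=\frac{\kappa\,\Phi}{4(\nu^2-1)}
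\Big(\frac{(n+2)(n+3)(2n-1)(2n-3)Z}{\nu^2(\nu^2-1)}
-24n(2n+1)(2n+3)\Sigma_3\Big),
\]
where
\begin{multline*}
Z=-2n(n+2)(2n+1)\,\nu^2(\nu^2-1)\\
+\si(n+1)\Big(2n(2n+1)\big(2\nu^2-\si(\si-1)\big)-(\nu^2-1)^2\Big).
\end{multline*}
Comparing the coefficients of $\nu^4$, $\nu^2$ and $\nu^0$, we find $Z=2nX$ for
$\si=2n$ and $Z=(2n+1)Y$ for $\si=-2n-1$. By Lemma~\ref{lem:C}, these are
\eqref{eq:FK5} and \eqref{eq:FK6}. This completes the proof of
Theorem~\ref{thm:FK}.

\section{Concluding comments and open problems}\label{sec:open}

(1) Fulmek and Krattenthaler ask in \cite[Sec.~8]{FuKr2} for a formula which covers
every position on the vertical axis. Lemma~\ref{lem:pf} gives a partial answer. For
every $t\ge0$ we have $P(N,M;t)=\Phi\cdot(S+F_t)$, where the product $\Phi$ and the
sum $S$ depend only on the parity of $t$, and where $F_t$ is determined by $t$
coefficients which do not depend on $M$. We have not found a closed form for
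these coefficients for general $t$.

\smallskip
(2) The corollaries in \cite{FuKr2} on Propp's problem and on the arcsine law are
deduced there from Theorem~\ref{thm:FK}, so they too no longer depend on Hankel
determinants of Bernoulli numbers. The evaluations of those determinants in
\cite{FuKr2} are separate results, which we neither use nor reprove.

\smallskip
(3) For a hexagon with three arbitrary side lengths, the analogue of
Proposition~\ref{prop:K} involves general Hahn polynomials \cite{Joha}. Can the
argument of Section~\ref{sec:pf} be adapted to give Fischer's formulas
\cite{Fisc}?

\end{document}
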